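\documentclass[pra,aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{\left\vert#1\right\rangle}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\begin{document}

\title{Classical Impurities, Orthogonality Catastrophe, and Local Detection of the Ising Transition in Any Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a quantum Ising ferromagnet in which the transverse field on one site is sent to zero. At the edge of a chain, the transverse magnetization $Z$ left on that site is known to signal the bulk transition, through a Majorana zero mode. We prove that {\it i}) on every graph and at every coupling strength, $e^{-2F}\le Z\le(1+4F)^{-1/4}$, where $F$ is the fidelity susceptibility of the host to the field exerted by the impurity; and {\it ii}) on the $d$-dimensional hypercubic lattice, $Z$ is positive in the whole paramagnetic phase and zero in the whole ordered phase. At the critical field it vanishes continuously if $d\le3$, while it jumps if $d\ge4$.
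\end{abstract}

\maketitle

Single spins can now be addressed inside a many-body system \cite{address}, so it is natural to ask how much one site reveals about the phase of the bulk. For the transverse field Ising chain, Francica, Apollaro, Lo Gullo and Plastina gave a clear answer \cite{source}. When the field on the edge spin is sent to zero, that spin retains a magnetization $|\av{\sigma^z}|=\sqrt{1-h^{-2}}$ for bulk fields $h>1$, and none for $h\le1$. M\"uller and Nersesyan analyzed such {\it classical} impurities at the edge and in the bulk of a chain, and at junctions of chains \cite{MN}. The scaling near the transition was studied in Ref.~\cite{scaling}. These results rest on explicit Majorana operators. The paramagnetic behavior was argued in Ref.~\cite{MN} to be generic, although the conserved operator that explains it is not expected to exist in non-integrable models.

In higher dimensions the evidence is of a different kind. An impurity coupled to the square lattice has been studied with tensor networks and with a second-order expansion, in which the fidelity susceptibility appears \cite{Ali}. At criticality the impurity acts as a magnetic line defect. Field theory predicts this defect to be relevant below four space-time dimensions \cite{line}, and the associated ground state overlaps have been studied by scaling and numerical methods \cite{overlaps}. To our knowledge, there is no proof that the impurity magnetization locates the transition for $d\ge2$, nor of what it does at the critical point.

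We settle both questions. The main step is a two-sided bound, valid on any graph, which reduces this non-perturbative impurity problem to a two-point function of the unperturbed host. We then decide when the relevant integral of that function converges, including at criticality in the marginal dimension $d=3$.

\section{Model and impurity magnetization}

On a finite connected graph with a distinguished site $0$, let
\begin{equation}\label{ham}
H_\mu=-\sum_{n<m}J_{nm}\sigma^x_n\sigma^x_m-\sum_{n\ne0}h_n\sigma^z_n-\mu h_0\sigma^z_0
=K-\sigma^x_0B-\mu h_0\sigma^z_0 ,
\end{equation}
with arbitrary $J_{nm}\ge0$ and $h_n>0$. Here $K$ is the Hamiltonian of the host (all sites but $0$), and $B=\sum_nJ_{0n}\sigma^x_n$. By the Perron--Frobenius theorem, $K$ and $K\mp B$ have unique ground states $\ket\Omega$ and $\ket{\Omega_\pm}$, positive in the $\sigma^x$ basis. The host parity $P=\prod_{n\ne0}\sigma^z_n$ fixes $\ket\Omega$ and exchanges $\ket{\Omega_\pm}$.

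For $\mu>0$ the ground state of $H_\mu$ is unique and has $\sigma^z_0P=1$. As $\mu\to0^+$ it therefore tends to $(\ket+\ket{\Omega_+}+\ket-\ket{\Omega_-})/\sqrt2$, where $\sigma_0^x\ket\pm=\pm\ket\pm$. Hence
\begin{equation}\label{Zdef}
Z\equiv\lim_{\mu\to0^+}\av{\sigma^z_0}=\av{\Omega_+|\Omega_-}=\av{\Omega_+|P|\Omega_+}>0 .
\end{equation}
The loss of magnetization in the thermodynamic limit is thus an orthogonality catastrophe \cite{Anderson}.

Let $\ket j$ be the excited states of $K$, with excitation energies $\omega_j$ and weights $\rho_j=|\av{j|B|\Omega}|^2$. The imaginary time correlation function of the host and its fidelity susceptibility \cite{fidelity} are
\begin{equation}\label{Fdef}
C(t)=\av{B(t)B(0)}=\sum_j\rho_je^{-\omega_j|t|},\qquad
F=\sum_j\frac{\rho_j}{\omega_j^2}=\int_0^\infty t\,C(t)\,dt .
\end{equation}
Our first result, proved in the Appendix, is that every model of the form (\ref{ham}) obeys
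\begin{equation}\label{main}
\boxed{\;e^{-2F}\;\le\;Z\;\le\;(1+4F)^{-1/4}\;}
\end{equation}
No gap, integrability, translation invariance or weak coupling is assumed. Along any sequence of systems, $Z\to0$ if and only if $F\to\infty$. Since $B\to\lambda B$ only multiplies $F$ by $\lambda^2$, the catastrophe occurs either at all coupling strengths $\lambda>0$ or at none.

Two examples show how much room Eq.~(\ref{main}) leaves. First, let the host be a chain of $N$ sites with $J=1$, and let $B=\sigma^x_1$. Up to sign conventions, this is the model of Ref.~\cite{source}. The operator $A=\sum_{k=1}^Nh^{-k}\sigma^z_1\cdots\sigma^z_{k-1}\sigma^y_k$ obeys $[K,A]=2iB$ and $A^2=\sum_kh^{-2k}$, so that $4F=\sum_{k=1}^Nh^{-2k}$. Equation (\ref{main}) recovers the fact that $Z$ survives exactly for $h>1$. The value found in Ref.~\cite{source} equals $(1+4F)^{-1/2}$.

Second, for a host of independent spins, $Z=\prod_n(1+J_{0n}^2/h_n^2)^{-1/2}$ and $4F=\sum_nJ_{0n}^2/h_n^2$. Many weakly coupled spins approach the lower bound, which is therefore optimal for every $F$. A single spin shows that the exponent $1/4$ cannot be raised beyond $1/2$.

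The lower bound is a short consequence of the inequality of Ding, Song and Sun \cite{DSS}. The upper bound needs a different idea, because a finite impurity field could in principle suppress the very fluctuations that make $F$ large. We use the parity of the host as the velocity of a random walk in imaginary time, whose drift is $Z$. Slow decay of $C$ makes it cheap to reverse long stretches of this walk, and we show that this is incompatible with a sizeable drift.

\section{Phase diagram of the hypercubic lattice}

We now take the box $\Lambda_L=\{-L,\dots,L\}^d$ with open boundaries, unit nearest neighbor couplings, $h_n=h$, and the impurity at the origin. With the order of limits of Ref.~\cite{source}, set
\begin{equation}\label{Zh}
Z(h)=\lim_{\mu\to0^+}\lim_{L\to\infty}\av{\sigma^z_0}.
\end{equation}
These limits exist and commute, and $Z(h)$ is non-decreasing and right-continuous (see the Appendix). Let $G(r,t)=\av{\sigma^x_r(t)\sigma^x_0(0)}$ be the infinite volume ground state correlation of the {\it clean} lattice, $\mu=1$, and let $h_c$ be its critical field. Equation (\ref{main}) leads to
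\begin{equation}\label{clean}
e^{-8d^2F_0}\le Z(h)\le\frac{e^{16d+4}\coth 2h}{(1+4F_0)^{1/4}},\qquad F_0=\int_0^\infty t\,G(0,t)\,dt\in(0,\infty].
\end{equation}
Deciding when $F_0$ is finite gives our second result:
\begin{equation}\label{phase}
\boxed{\;\begin{array}{c|ccc}
 & \;h<h_c\; & \;h=h_c\; & \;h>h_c\;\\ \hline
d=1,2,3\; & Z=0 & Z=0 & Z>0\\
d\ge4 & Z=0 & Z>0 & Z>0
\end{array}\;}
\end{equation}
In every dimension, the magnetization of one spin thus locates the transition exactly: $h_c=\inf\{h:Z(h)>0\}$. By right-continuity, $Z(h)\to0$ as $h\to h_c^+$ for $d\le3$. For $d\ge4$, instead, the impurity responds with a finite jump to the second order transition of the bulk.

The middle column agrees with power counting, since a massless free field has $G(0,t)\sim t^{1-d}$. That estimate is not a proof, and in $d=3$ a logarithmic correction could reverse its conclusion. Moreover, the quantum model has no symmetry exchanging space and time, so the usual pointwise consequences of the infrared bound are not available. We use the reflected currents of Duminil-Copin and Panis \cite{DCP}, supplemented by an estimate that survives the continuous time limit. A reflection in time gives $F_0<\infty$ for $d\ge4$, and a reflection in space gives $F_0=\infty$ for $d\le3$.

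\section{Conclusions}

The local characterization of the Ising transition found in Ref.~\cite{source} does not depend on free fermions. In any transverse field ferromagnet, a classical impurity keeps a transverse magnetization precisely when the fidelity susceptibility of its host stays bounded. On hypercubic lattices this magnetization is an order parameter for the paramagnet, continuous at $h_c$ up to three dimensions and discontinuous above. We have not treated the real time propagation after a quench. We also leave open whether the exponent in Eq.~(\ref{main}) can be improved to $1/2$, which would make the Majorana chain the host with the largest $Z$ at given $F$.

\appendix
\section{}

\subsection{Imaginary time representation and known results}

The Trotter formula with step $\delta$, in the $\sigma^x$ basis, gives a classical ferromagnet with spins $s_v=\pm1$, $v=(n,t)$. Its couplings $\kappa_{vw}$ are $\delta J_{nm}$ in space, and obey $e^{-2\kappa}=\tanh\delta h_n$ in time. Ground state correlations are obtained by letting $\delta\to0$ and then the time extent diverge, with free or periodic ends. A free end corresponds to the vector $\ket\Uparrow$ with all $\sigma^z_n=1$. We use three inequalities for finite classical ferromagnets.

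(a) {\it Griffiths} \cite{GKS}. In zero field, $\av{s_As_{A'}}\ge\av{s_A}\av{s_{A'}}\ge0$ for all products of spins. Correlations therefore increase with the couplings. In the quantum model they increase with the volume and decrease with the $h_n$.

(b) {\it Ding--Song--Sun} \cite{DSS}. In external fields of arbitrary signs, the covariance of $s_v$ and $s_w$ is at most the zero field value of $\av{s_vs_w}$.

(c) {\it Simon--Lieb} \cite{SL,DCT}. In zero field, for $o\in S$ and $z\notin S$,
\begin{equation}\label{SL}
\av{s_os_z}\le\sum_{v\in S,\,w\notin S}\tanh\kappa_{vw}\,\av{s_os_v}_S\av{s_ws_z},
\end{equation}
where $\av\cdot_S$ is the model restricted to $S$.

For the clean lattice we use three further facts. Below, $\lesssim$ hides constants that depend only on $d$, for $h_c\le h\le h_c+1$.

(d) {\it Sharpness} \cite{BG,Bj}. There is $h_c\in(0,\infty)$ such that $\inf_rG(r,0)>0$ for $h<h_c$. For $h>h_c$, $G$ is independent of the boundary conditions and decays exponentially in $|r|+|t|$. The susceptibility $\sum_r\int G(r,t)\,dt$ diverges as $h\to h_c^+$, so by (a) it is infinite at $h_c$.

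(e) {\it Infrared bound} \cite{DLS,Bj}. For $h>h_c$ and $p\in[-\pi,\pi]^d$, the spatial Fourier transform obeys $\int_0^\infty\hat G(p,t)\,dt\lesssim|p|^{-2}$.

(f) {\it Spatial reflections} \cite{MMS,FILS}. The function $G(r,t)$ is non-increasing in each $|r_i|$, and $G(r,t)\ge G(je_1,t)$ for $|r|_1\le j$. The state is reflection positive in the planes $r_1\in\frac12\mathbb Z$.

We add two elementary observations. For any finitely supported $c_r$ with $\sum_r|c_r|^2=1$, the function
\begin{equation}\label{sumrule}
f(t)=\sum_{r,r'}\bar c_rc_{r'}G(r-r',t)\quad\text{obeys}\quad f\ge0,\quad f\text{ convex},\quad-2h\le f'\le0\qquad(t\ge0).
\end{equation}
This follows in finite volume from the spectral decomposition and from
\begin{equation}\label{slope}
-\partial_t\av{\sigma^x_r(t)\sigma^x_{r'}(0)}\big|_{t=0^+}=\tfrac12\av{[\sigma^x_r,[H,\sigma^x_{r'}]]}=2h_r\av{\sigma^z_r}\delta_{rr'},
\end{equation}
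and it passes to the limit. In particular,
\begin{equation}\label{conseq}
G(r,t)\le G(0,t),\qquad f(0)^2\le4h\int_0^\infty f(t)\,dt .
\end{equation}
Next, tie together all spins not belonging to site $0$ by infinite couplings. This leaves one spin in a longitudinal field $2d$. With $E=\sqrt{h^2+4d^2}$, (a) gives
\begin{equation}\label{frozen}
G(r,0)\le\frac{2d}{E}<1\quad(r\ne0),\qquad1-G(0,t)\ge\frac{h^2}{E^2}\big(1-e^{-2E|t|}\big).
\end{equation}

\subsection{Lower bound on the overlap}

Define
\begin{equation}\label{Xi}
\Xi(a,b)=\av{\Uparrow|e^{-T(K-aB)}e^{-T(K-bB)}|\Uparrow}.
\end{equation}
Parity gives $\Xi(a,b)=\Xi(-a,-b)$ and $\av{\Uparrow|\Omega_+}=\av{\Uparrow|\Omega_-}>0$. Hence $\Xi(-1,1)/\Xi(1,1)\to Z$ as $T\to\infty$.

The derivative $\partial_a\partial_b\ln\Xi$ is the covariance of $\int_{-T}^0B\,dt$ and $\int_0^TB\,dt$ in a ferromagnet with external fields. By (b) and (a), it is at most $\int_0^\infty\!\int_0^\infty C(s+t)\,ds\,dt=F$. Integration over $[-1,1]^2$ gives $2\ln[\Xi(1,1)/\Xi(-1,1)]\le4F$, and so $Z\ge e^{-2F}$. A related use of (b), for two terminals of a classical graph, appears in Ref.~\cite{terminal}.

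\subsection{Upper bound on the overlap}

{\it The parity process.} Here we work in the $\sigma^z$ basis. The matrix $K-B$ has non-positive off-diagonal elements, and it is irreducible because the graph is connected. The vector $\ket\Omega$ is non-negative in this basis. The path expansion of $\av{\Omega|e^{-2T(K-B)}|\Omega}$ thus defines a probability $\Prob_T$ on paths $\eta(t)$, $|t|\le T$, of $\sigma^z$ configurations.

As $T\to\infty$, the law on any fixed window converges in total variation to the law $\Prob$ of a stationary, reversible, irreducible Markov chain. Its transition probabilities are $\av{\eta'|e^{-t(K-B-E_+)}|\eta}\,\Omega_+(\eta')/\Omega_+(\eta)$, with $E_+$ the energy of $\ket{\Omega_+}$, and its stationary law is $\Omega_+(\eta)^2$. Let $\pi(t)=\pm1$ be the parity of $\eta(t)$, and let
\begin{equation}
W(t)=\int_0^t\pi(u)\,du .
\end{equation}
By Eq.~(\ref{Zdef}), $\E\,\pi(t)=Z>0$. We denote by $\theta$ the time reflection $\eta(t)\to\eta(-t)$, which sends $W(t)$ to $-W(-t)$. Given $\eta(0)$, the past and the reflected future are independent and have the same law.

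{\it Records.} Let ${\cal R}=\{W(u)<0\text{ for all }u<0\}$ be the event that $0$ is a record time of $W$. By ergodicity, $W(t)/t\to Z$ as $t\to\pm\infty$. The running maximum $\sup_{u\le t}W(u)$ is therefore finite and grows as $Zt+o(t)$. It increases at unit speed at record times and is constant otherwise, so the ergodic theorem gives $\Prob({\cal R})=Z$. This is the stationary ballot theorem \cite{ballot}.

Put $q=\Prob({\cal R}\cap\theta{\cal R})$. The variable $\Prob({\cal R}|\eta(0))$ has mean $Z$ and second moment $q$. It vanishes unless $\pi(0)=1$, an event of probability $(1+Z)/2$. The Cauchy--Schwarz inequality and $q\le\Prob({\cal R})$ give
\begin{equation}\label{qrange}
\frac{2Z^2}{1+Z}\le q\le Z .
\end{equation}

{\it Reversing a stretch.} The operator $K$ conserves parity, while $B$ reverses it. By the Dyson expansion in $B$, the jump times $t_1<\dots<t_{2n}$ of $\pi$ have under $\Prob_T$ a density proportional to the host correlation $\av{B(t_1)\cdots B(t_{2n})}$, and $\pi=1$ before $t_1$. By (a), adding jumps at $-s<0$ and $t>0$ multiplies this density by at least $C(s+t)$. It changes $\pi$ into the path $\pi^{s,t}$, whose sign is reversed on $(-s,t)$. For any functional $\Phi\ge0$, then,
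\begin{equation}\label{insert}
\E_T\sum_{\text{jumps }-s<0<t}\Phi(s,t,\pi)\ \ge\ \int_0^T\!\!\int_0^TC(s+t)\,\E_T\Phi(s,t,\pi^{s,t})\,ds\,dt .
\end{equation}
Fix $M<T$. For $0<s<M$ define
\begin{equation}
{\cal A}_s=\{W(u)<W(-s)\text{ on }[-M,-s),\ \ W(u)>W(-s)\text{ on }(-s,0]\}.
\end{equation}
This event contains a time translate of ${\cal R}\cap\theta{\cal R}$, so $\Prob({\cal A}_s)\ge q$.

Choose $\Phi(s,t,\pi)$ to be the indicator that $s,t<M$ and $\pi^{s,t}\in{\cal A}_s\cap\theta{\cal A}_t$. If $\Phi=1$, the walk of $\pi$ has its unique maximum over $[-M,0]$ at $-s$, and its unique minimum over $[0,M]$ at $t$. Thus {\it at most one pair} contributes to the sum in Eq.~(\ref{insert}). A pair can contribute only if $\max_{[-M,0]}W>0>\min_{[0,M]}W$, which excludes both ${\cal R}$ and $\theta{\cal R}$. Letting $T\to\infty$, we obtain
\begin{equation}\label{onepair}
1-2Z+q\ \ge\ \int_0^M\!\!\int_0^MC(s+t)\,\Prob({\cal A}_s\cap\theta{\cal A}_t)\,ds\,dt .
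\end{equation}
With $\alpha_s=\Prob({\cal A}_s|\eta(0))$ we have $\Prob({\cal A}_s\cap\theta{\cal A}_t)=\E\,\alpha_s\alpha_t$. By Eq.~(\ref{Fdef}) and Jensen's inequality, the right side of Eq.~(\ref{onepair}) is
\begin{equation}
\sum_j\rho_j\,\E\Big(\int_0^Me^{-\omega_js}\alpha_s\,ds\Big)^2\ \ge\ q^2\sum_j\rho_j\Big(\frac{1-e^{-\omega_jM}}{\omega_j}\Big)^2 .
\end{equation}
Letting $M\to\infty$ gives $q^2F\le1-2Z+q$.

Finally, put $y=Z^2/q$, which lies in $[Z,(1+Z)/2]$ by Eq.~(\ref{qrange}). The last inequality reads $Z^4F\le y\,[(1-2Z)y+Z^2]$. The bracket is affine in $y$, with endpoint values $Z(1-Z)$ and $(1-Z)/2$. Both are at most $(1-Z)(1+Z^2)/2$. Hence $4Z^4F\le1-Z^4$, which completes the proof of Eq.~(\ref{main}).

\subsection{Thermodynamic limit and non-critical fields}

Apply Eq.~(\ref{slope}) at the impurity, whose field is $\mu h$. Together with (a), it shows that at fixed impurity field $\av{\sigma^z_0}$ is non-increasing in $L$ and non-decreasing in the host field. Concavity of the ground state energy makes it non-decreasing in $\mu$. Both limits in Eq.~(\ref{Zh}) are therefore infima, and they commute. Thus $Z(h)=\inf_LZ_L(h)$, where $Z_L$ is the overlap (\ref{Zdef}) in $\Lambda_L$. As an infimum of continuous non-decreasing functions, $Z(h)$ is non-decreasing and right-continuous.

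By (a) and Eq.~(\ref{conseq}), $C(t)\le4d^2G(0,t)$. This gives the lower bound in Eq.~(\ref{clean}).

For the upper bound, apply Eq.~(\ref{main}) with the whole clean box as host and $\sigma^x_0$ in place of $B$. Call the corresponding quantities $Z'$, $F'$ and $\Xi'$. By monotone convergence, $F'\to F_0$ as $L\to\infty$. Regard $a,b=\pm1$ in $\Xi'(a,b)$ as two more Ising spins. Then
\[
\frac{\Xi'(-1,1)}{\Xi'(1,1)}=\frac{1-\av{ab}}{1+\av{ab}},
\]
which by (a) decreases when any coupling is raised. Impose $s_{0,t}=a$ for $t\le-1$ and $s_{0,t}=b$ for $t\ge1$ by infinite couplings. On $|t|<1$, the remaining coupling to $a,b$ contributes at most $2$ to the exponent, in absolute value. The interaction of $s_{0,t}$ with its $2d$ neighbors differs by at most $8d$ from that of the trajectory equal to $a$ before $t=0$ and to $b$ afterwards. The free weights of all trajectories on this interval sum to $\cosh2h$ if $a=b$, and to $\sinh2h$ otherwise. Hence
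\[
\frac{\Xi'(-1,1)}{\Xi'(1,1)}\ge e^{-16d-4}\tanh(2h)\,\frac{\Xi(-1,1)}{\Xi(1,1)} .
\]
As $T\to\infty$, this gives $e^{-16d-4}\tanh(2h)Z_L\le Z'\le(1+4F')^{-1/4}$, and Eq.~(\ref{clean}) follows.

For $h>h_c$, $F_0$ is finite by (d). For $h<h_c$, take $c_r$ uniform on a cube of $k^d$ sites in Eq.~(\ref{sumrule}), and call the resulting function $f_k$. By Eq.~(\ref{conseq}),
\begin{equation}\label{fk}
f_k(t)=\sum_r\prod_{i=1}^d\Big(1-\frac{|r_i|}{k}\Big)_+G(r,t)\le k^dG(0,t).
\end{equation}
Since $f_k(t)\ge f_k(0)-2ht$, we get $G(0,t)\ge\inf_rG(r,0)-2ht/k^d$. Letting $k\to\infty$ and using (d), we find $F_0=\infty$. This proves the outer columns of Eq.~(\ref{phase}).

\subsection{Reflected currents}

Consider a finite zero field ferromagnet invariant under a reflection $R$, whose fixed vertices $\mathbb H$ separate a set $V_-$ from $RV_-$. Fix $o\in V_-$, and put
\[
g_v=\av{s_vs_{Rv}},\qquad D_v=\av{s_os_v}-\av{s_os_{Rv}}.
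\]
We claim that there is a random set $S\subset V_-$ such that, for $v\in V_-$ and every neighbor $w$ of $v$,
\begin{align}
\E\big[1_{o,v\in S}\av{s_os_v}_S\big]&=D_v,\label{r1}\\
U_{vw}\equiv\E\big[1_{o,v\in S,\,w\notin S}\av{s_os_v}_S\big]&\le g_wD_v,\label{r2}\\
U_{vw}&\le\frac{g_wD_v}{(1-g_w)\cosh^2\kappa_{vw}}\qquad(w\notin\mathbb H).\label{r3}
\end{align}
In particular $D_v\ge0$ and $\Prob(o\in S)=1-g_o$. The construction and Eqs.~(\ref{r1}), (\ref{r2}) come from Refs.~\cite{ADTW,DCP}. We recall their proof in order to derive Eq.~(\ref{r3}), which is needed for the strong temporal bonds.

A current assigns integers $n_e\ge0$ to the edges, with weight $\prod_e\kappa_e^{n_e}/n_e!$. Its sources are the vertices where the total incident current is odd. Normalize the sourceless currents to total weight one, so that those with sources $A$ have weight $\av{s_A}$. Fold a current by adding its mirror image to its restriction to the side of $V_-$. Connections will refer to edges with non-zero folded current. The switching lemma for reflected currents \cite{ADTW,DCP} states that, for $A\subset V_-$ and $v\in V_-$, the event $v\leftrightarrow\mathbb H$ has the same weight with sources $A$ as with sources $A\triangle\{v,Rv\}$. In the latter case the connection is automatic. In particular, it has probability $g_v$ for a sourceless current.

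Let $S$ be the set of vertices of $V_-$ not connected to $\mathbb H$ in a sourceless current. Given $S$, the unfolded current on the edges inside $S$ is a sourceless current of the model on $S$. Multiplying by $\av{s_os_v}_S$ gives it sources at $o$ and $v$. The left side of Eq.~(\ref{r1}) is thus the weight of currents with these sources and with $o,v\not\leftrightarrow\mathbb H$. By switching, the remaining currents with these sources have weight $\av{s_os_{Rv}}$. This proves Eq.~(\ref{r1}).

The quantity $U_{vw}$ is the part of this weight in which $w\leftrightarrow\mathbb H$. Condition on the folded cluster ${\cal C}$ of $o$, which contains $v$. Only clusters with $w\notin{\cal C}$ contribute. Outside ${\cal C}\cup R{\cal C}$ there is a sourceless current on a smaller symmetric graph. By (a), it connects $w$ to $\mathbb H$ with probability at most $g_w$, which proves Eq.~(\ref{r2}).

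The same conditioning gives $U_{vw}\le U'g_w/(1-g_w)$, where $U'$ is the weight with $w\notin{\cal C}$ and neither $o$ nor $w$ connected to $\mathbb H$. In these configurations the edge $vw$ and its mirror image carry no current. Assign arbitrary even currents to both. This operation is injective, preserves the sources, and leaves $o$ disconnected from $\mathbb H$. It multiplies the total weight by $\cosh^2\kappa_{vw}$. Thus $U'\cosh^2\kappa_{vw}\le D_v$, proving Eq.~(\ref{r3}).

On the Trotter lattice, spatial edges have $\tanh\kappa\le\delta$, and temporal edges have $\cosh^{-2}\kappa\le4e^{-2\kappa}\le4h\delta$. Consequently,
\begin{equation}\label{edge}
\tanh\kappa_{vw}\,U_{vw}\lesssim\delta\,g_wD_v
\end{equation}
on all spatial edges, and on those temporal edges for which $1-g_w\gtrsim1$. In both applications below this condition holds for small $\delta$, by the comparison that gave Eq.~(\ref{frozen}).

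\subsection{The critical point for $d\ge4$}

Let $h_c<h\le h_c+1$ and $\gamma(t)=G(0,2t)$. Use free ends in time, and let $R$ reverse time. For $t\ge2$, take $o=(0,-t)$ and $z=Ro$. On the event $o\in S$, apply Eq.~(\ref{SL}) to the part of $S$ lying at times $\le-1$, and average over $S$. The left side becomes $(1-g_o)g_o\gtrsim g_o$. On the right, use Eq.~(\ref{r1}) for the edges going forward from the slice at time $-1$, and Eq.~(\ref{edge}) for all the others. Let $\delta\to0$, and then let the space-time box grow. By (a) and (d), dominated convergence applies and gives
\begin{equation}\label{boot}
\gamma(t)\lesssim I(t,1)+\int_1^\infty\gamma(u)I(t,u)\,du,
\end{equation}
where
\[
I(t,u)=\sum_r[G(r,t-u)-G(r,t+u)]\sum_{|r'-r|_1\le1}G(r',t+u).
\]

The function $f(t)=\hat G(p,t)$ obeys Eq.~(\ref{sumrule}), being a limit of such functions. By Parseval's identity,
\[
I(t,u)\le(2d+1)\int\frac{d^dp}{(2\pi)^d}\,[f(|t-u|)-f(t+u)]\,f(t+u).
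\]
Monotonicity and convexity give $sf(s)\le\int_0^\infty f$ and $s^2|f'(s)|\le2\int_0^\infty f$. With (e) and Eqs.~(\ref{sumrule}), (\ref{conseq}),
\[
f(s)\lesssim\min\Big\{\frac1{|p|},\frac1{s|p|^2}\Big\}\le\frac1{s^{1/2}|p|^{3/2}},\qquad
|f'(s)|\lesssim\min\Big\{1,\frac1{s^2|p|^2}\Big\}\le\frac1{(s|p|)^{3/2}}.
\]
Bound the bracket by $2u|f'(t/2)|$ for $u\le t/2$, and by $f(|t-u|)$ otherwise. For the last factor use $f(t+u)\lesssim(t+u)^{-1}|p|^{-2}$. Since $|p|^{-7/2}$ is integrable for $d\ge4$,
\[
I(t,u)\lesssim u\,t^{-5/2}\quad(u\le t/2),\qquad I(t,u)\lesssim u^{-1}|t-u|^{-1/2}\quad(u>t/2).
\]

Set $Y(t)=1+\int_0^tu\gamma(u)\,du$. As $\gamma$ is non-increasing, $\gamma(t/2)\le8Y(t)/t^2$. Equation (\ref{boot}) becomes
\[
\gamma(t)\lesssim t^{-5/2}Y(t)+t^{-1/2}\gamma(t/2)\lesssim t^{-5/2}Y(t).
\]
Thus $Y'/Y\lesssim t^{-3/2}$ for $t\ge2$, while $Y(2)\le3$. It follows that $F_0=4[Y(\infty)-1]\lesssim1$, uniformly in $h>h_c$. By (a) the same bound holds in each finite box. There it extends to $h=h_c$ by continuity, and monotone convergence in the volume gives $F_0<\infty$ at $h_c$. Hence $Z(h_c)>0$.

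\subsection{The critical point for $d\le3$}

Let $h=h_c$ and suppose, for a contradiction, that $F_0<\infty$. Then $b(r)=\int_{-\infty}^\infty G(r,t)\,dt$ and $\chi_n=\sum_{r\in\Lambda_n}b(r)$ are finite. Write $g(k)=G(2ke_1,0)$, which is non-increasing in $k$. The first two steps adapt the argument of Ref.~\cite{DCP}. The third turns the resulting spatial estimate into one on the time decay.

{\it Step 1: a lower bound from criticality.} Fix $n\ge1$, use periodic time, and let $o=(0,0)$. For $S\ni o$, define as in Ref.~\cite{DCT}
\[
\varphi(S)=\sum_{v\in S,\,w\notin S}\tanh\kappa_{vw}\,\av{s_os_v}_S,
\]
where the edges are those of the spatially infinite lattice. Let $\chi^*=\max_v\delta\sum_z\av{s_vs_z}$ in the box $\Lambda_L$. Suppose first that the spatial projection of $S$ lies in $\Lambda_{n-1}$. Translate $S$ to the maximizing vertex, intersect it with the box, and sum Eq.~(\ref{SL}) over $z$ outside this set. For a long time period and then small $\delta$, the terms with $z$ inside the set total at most $\chi_n+1$. Using (a), we get
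\[
\chi^*\le\chi_n+1+\varphi(S)\chi^* .
\]
The susceptibility is infinite by (d), so we may choose $L$ with $\chi^*\ge2(\chi_n+1)$. Then $\varphi(S)\ge1/2$, uniformly over these sets.

Now let $S\ni o$ be any finite subset of $\{r_1<n\}$. The intersection of its images under the symmetries of the cube projects into $\Lambda_{n-1}$. Each boundary edge of the intersection is a boundary edge of one of the images. By (a), the terms of $\varphi(S)$ in which $v$ projects into $\Lambda_{n-1}$ therefore sum to at least $1/(2^{d+1}d!)$.

Average this bound over the random set $S$ of the reflection in $r_1=n$, taken in a large box symmetric about that plane. Use $\Prob(o\in S)\gtrsim1$ and Eq.~(\ref{edge}). Let $\delta\to0$, then the period diverge, and then the box grow. We obtain
\begin{equation}\label{step1}
1\lesssim\sum_{r\in\Lambda_{n-1}}[b(r)-b(Rr)]\,g(n-r_1-1).
\end{equation}

{\it Step 2: summing over planes.} Define
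\[
c(j)=\sum_{r:\,r_1=j}b(r)\prod_{i=2}^d\Big(1-\frac{|r_i|}{2n}\Big)_+ .
\]
Apply reflection positivity (f) to the spin summed over a $(d-1)$-dimensional cube of side $2n$ and over a long time interval. The Cauchy--Schwarz inequality gives $c(j)^2\le c(j-1)c(j+1)$ for $j\ge1$. Thus $c$ is convex and non-increasing for $j\ge0$, and for $1\le j\le n$,
\[
\tfrac12j^2[c(j)-c(j+1)]\le\sum_{i=0}^jc(i)\le\chi_{2n}.
\]
Since $b(r)\ge b(Rr)$ for $r_1<n$, Eq.~(\ref{step1}) implies $1\lesssim\sum_{k=1}^{2n-1}[c(n-k)-c(n+k)]g(k-1)$. For $k\le n/2$ the bracket is $\lesssim k\chi_{2n}/n^2$. The terms with $k>n/2$ total at most $\chi_{2n}\,g(\lfloor n/2\rfloor)$. By the monotonicity of $g$, we conclude that
\begin{equation}\label{step2}
n^2\lesssim\chi_{2n}\sum_{k=1}^nk\,g(k-1).
\end{equation}

{\it Step 3: from space to time.} With $f_k$ as in Eq.~(\ref{fk}), introduce the non-decreasing sequences
\[
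u_k=\Big(\int_0^\infty f_k(t)\,dt\Big)^{1/2},\qquad X_n=\sum_{k=1}^nk^{1-d}u_k,\qquad u_0=X_0=0 .
\]
We have $\chi_{2n}\lesssim u_{4n}^2$, and $f_k(0)\le2\sqrt h\,u_k$ by Eq.~(\ref{conseq}). For $d\le3$, two sites of a cube of side $m=\lceil k/2\rceil$ are at $\ell^1$ distance at most $2(k-1)$. Hence (f) gives $g(k-1)\le m^{-d}f_m(0)\lesssim k^{-d}u_k$. Equation (\ref{step2}) with $n=\lfloor k/4\rfloor$ then yields
\begin{equation}\label{uX}
k^2\lesssim u_k^2X_k\qquad(k\ge4).
\end{equation}

Set $t_k=u_k/(4\sqrt h)$. Then $\int_0^{t_k}f_k\,dt\le t_kf_k(0)\le u_k^2/2$, so Eq.~(\ref{fk}) gives $\int_{t_k}^\infty G(0,t)\,dt\ge u_k^2/(2k^d)$. Write $F_0=\int_0^\infty ds\int_s^\infty G(0,t)\,dt$, split the $s$ integral at the $t_k$, and sum by parts:
\[
F_0\gtrsim\sum_k\frac{u_k^2(u_k-u_{k-1})}{k^d}\gtrsim\sum_k\frac{u_k^3-u_{k-1}^3}{k^d}\gtrsim\sum_k\frac{u_k^3}{k^{d+1}}=\sum_k\frac{u_k^2}{k^2}(X_k-X_{k-1}).
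\]
By Eq.~(\ref{uX}),
\begin{equation}
F_0\gtrsim\sum_{k\ge4}\frac{X_k-X_{k-1}}{X_k}.
\end{equation}
If $X_k\to\infty$, this series diverges, because its terms with $m<k\le N$ sum to at least $1-X_m/X_N$. So $X_k$ is bounded. Equation (\ref{uX}) then forces $\inf_ku_k/k>0$, and $X_n$ is at least a constant times $\sum_{k\le n}k^{2-d}$. This is unbounded for $d\le3$, a contradiction. Hence $F_0=\infty$ and $Z(h_c)=0$, which completes the proof of Eq.~(\ref{phase}).

\begin{thebibliography}{99}
\bibitem{address} C. Weitenberg {\it et al.}, Nature {\bf 471}, 319 (2011).
\bibitem{source} G. Francica, T. J. G. Apollaro, N. Lo Gullo, and F. Plastina, {\it Local Quench, Majorana Zero Modes, and Disturbance Propagation in the Ising chain}, arXiv:1610.02556.
\bibitem{MN} M. M\"uller and A. Nersesyan, {\it Classical impurities and boundary Majorana zero modes in quantum chains}, arXiv:1603.01037.
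\bibitem{scaling} T. J. G. Apollaro, G. Francica, D. Giuliano, G. Falcone, G. M. Palma, and F. Plastina, {\it Universal scaling of a classical impurity in the quantum Ising chain}, arXiv:1706.09834.
\bibitem{Ali} M. Ali, L. A. Jauregui, and C. B. Dag, {\it Impurity Detection of Ground-State Phases in Two-Dimensional Quantum Magnets}, arXiv:2612.04486.
\bibitem{line} A. Allais, arXiv:1412.3449; G. Cuomo, Z. Komargodski, and M. Mezei, arXiv:2112.10634.
\bibitem{overlaps} A. Franchi, D. Rossini, and E. Vicari, arXiv:2201.00390; Z. Zhou, D. Gaiotto, Y.-C. He, and Y. Zou, arXiv:2401.00039.
\bibitem{Anderson} P. W. Anderson, Phys. Rev. Lett. {\bf 18}, 1049 (1967).
\bibitem{fidelity} W.-L. You, Y.-W. Li, and S.-J. Gu, Phys. Rev. E {\bf 76}, 022101 (2007).
\bibitem{DSS} J. Ding, J. Song, and R. Sun, {\it A new correlation inequality for Ising models with external fields}, arXiv:2107.09243, Corollary 1.3.
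\bibitem{DCP} H. Duminil-Copin and R. Panis, {\it New lower bounds for the (near) critical Ising and $\varphi^4$ models' two-point functions}, arXiv:2404.05700.
\bibitem{GKS} R. B. Griffiths, J. Math. Phys. {\bf 8}, 478 (1967); D. G. Kelly and S. Sherman, J. Math. Phys. {\bf 9}, 466 (1968).
\bibitem{SL} B. Simon, Commun. Math. Phys. {\bf 77}, 111 (1980); E. H. Lieb, Commun. Math. Phys. {\bf 77}, 127 (1980).
\bibitem{DCT} H. Duminil-Copin and V. Tassion, Commun. Math. Phys. {\bf 343}, 725 (2016).
\bibitem{BG} J. E. Bj\"ornberg and G. R. Grimmett, {\it The phase transition of the quantum Ising model is sharp}, arXiv:0901.0328; see also N. Crawford and D. Ioffe, Commun. Math. Phys. {\bf 296}, 447 (2010).
\bibitem{Bj} J. E. Bj\"ornberg, {\it Infrared bound and mean-field behaviour in the quantum Ising model}, arXiv:1205.3385.
\bibitem{DLS} F. J. Dyson, E. H. Lieb, and B. Simon, J. Stat. Phys. {\bf 18}, 335 (1978).
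\bibitem{MMS} A. Messager and S. Miracle-Sol\'e, J. Stat. Phys. {\bf 17}, 245 (1977).
\bibitem{FILS} J. Fr\"ohlich, R. Israel, E. H. Lieb, and B. Simon, Commun. Math. Phys. {\bf 62}, 1 (1978).
\bibitem{terminal} {\it Sharp asymptotic bound on the critical temperature of planar Ising ferromagnets}, arXiv:2612.42708, Sec.~V.
\bibitem{ballot} L. Tak\'acs, {\it Combinatorial Methods in the Theory of Stochastic Processes} (Wiley, New York, 1967); O. Kallenberg, Ann. Probab. {\bf 27}, 2011 (1999).
\bibitem{ADTW} M. Aizenman, H. Duminil-Copin, V. Tassion, and S. Warzel, Invent. Math. {\bf 216}, 661 (2019).
\end{thebibliography}

\end{document}
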